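\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}

\title{Poisson Multinomial Distributions in Tree Coordinates:\\
A Short Proof of Efficient Learnability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Poisson Multinomial Distribution (PMD) counts how many of $n$ independent trials, each with its own law on $k$ outcomes, end in each outcome. Diakonikolas, Kane and Stewart showed that the Fourier transform of a PMD is approximately sparse, and deduced that PMDs can be learned efficiently. We give a short, elementary proof. The idea is to describe a PMD by its counts on the cuts of a maximum spanning tree on the outcomes. In these coordinates the distribution and its transform are both concentrated on axis-parallel boxes.

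\smallskip
\textbf{Learning Theory.} We recover the learning theorem in full, including its sample size, running time and sampler. No eigendecomposition, dual lattice or Smith normal form is needed.

\smallskip
\textbf{Game Theory.} The same boxes shorten the proof of their approximation scheme for anonymous games with $k\ge3$ strategies.

\smallskip
\textbf{Statistics.} Tree coordinates and Stein's method give their size-free central limit theorem without complex analysis, and with a smaller error.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

Let $X_1,\dots,X_n$ be independent, with $X_i$ equal to the basis vector $e_a\in\R^k$ with probability $p_{ia}$. The law of $X=\sum_iX_i$ is an \emph{$(n,k)$-PMD}. It has $n(k-1)$ parameters, yet Diakonikolas, Kane and Stewart~\cite{DKS} proved that it can be learned to total variation distance $\eps$ from $\widetilde O_k(1/\eps^2)$ samples, in time $\widetilde O_k(1/\eps^2)\log n$.

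Their plan is to estimate the few Fourier coefficients that matter. The difficulty is that a PMD may be wide in some directions and thin in others, and these need not be coordinate directions. Most of their proof builds a lattice adapted to the covariance ellipsoid and then works with it. We show that a combinatorial change of variables removes this difficulty at the outset.

\subsection{Our Results}

Throughout, $k\ge2$, $0<\eps\le1/2$ and $L=\lceil\ln(k/\eps)\rceil\ge2$. Implied constants are universal. As in~\cite{DKS}, arithmetic on $O(\log n)$-bit integers has unit cost.

\paragraph{Distribution Learning.} Our main purpose is to prove the following.

\begin{theorem}[Learning PMDs]\label{thm:learn}
There is an algorithm that takes $O(k^2L)^{k-1}/\eps^2$ samples from an unknown $(n,k)$-PMD $P$, runs in time $O(k^2L)^{2k+1}\eps^{-2}\log(n+1)$, and with probability at least $9/10$ outputs an $\eps$-sampler for $P$.
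\end{theorem}

Since $O(1)^k=O(k^k)$, this implies Theorem~1.1 of~\cite{DKS}, which allows $O(k^{4k}\log^{2k}(k/\eps)/\eps^2)$ samples and time $O(k^{6k}\log^{3k}(k/\eps)/\eps^2)\log n$. The proof is complete by the end of Section~\ref{sec:learn}. The later sections treat the other two applications in~\cite{DKS}.

\paragraph{Computational Game Theory.} The next bound is that of~\cite[Theorem~1.2]{DKS}, with $L$ in place of $k^3L$.

\begin{theorem}[Anonymous games]\label{thm:nash}
For $k\ge3$, a well-supported $\eps$-Nash equilibrium of an $n$-player, $k$-strategy anonymous game with payoffs in $[0,1]$ can be found in time $(kn)^{O(k^3)}(1/\eps)^{O(L/\ln L)^{k-1}}$.
\end{theorem}

\paragraph{Statistics.} The central limit theorem (CLT) of~\cite{DKS} has error $O(k^{7/2}\sqrt{\log^3(\sigma)/\sigma})$. We remove the logarithm and a factor of $k$.

\begin{theorem}[Size-free CLT]\label{thm:clt}
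Let $X$ be an $(n,k)$-PMD with mean $\mu$ and covariance $\Sigma$. Suppose that the eigenvalues of $\Sigma$ on $\one^\perp$ are at least $\sigma>0$, and let $\Sigma^{-1}$ be its inverse there. Let $G$ give each $x\in\Z^k$ of coordinate sum $n$ a mass proportional to $\exp(-\frac12(x-\mu)^T\Sigma^{-1}(x-\mu))$. Then $\dtv(X,G)=O(k^{5/2}/\sqrt\sigma)$.
\end{theorem}

We do not revisit the upper and lower bounds on cover size in~\cite{DKS}.

\subsection{Our Approach and Techniques}

\paragraph{Sparsity and Learning.} For a set $S$ of outcomes, let $X(S)$ count the trials ending in $S$. Let $\lambda_{ab}$ be the least variance of $X(S)$ over sets separating $a$ from $b$. This number controls both sides of the Fourier transform. Up to factors polynomial in $k$ and $L$:
\begin{itemize}
\item the transform at $\xi$ is negligible unless $\xi_a-\xi_b$ is within $\lambda_{ab}^{-1/2}$ of an integer;
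\item if $ab$ is an edge of a maximum spanning tree for $\lambda$, then the count on one side of this edge has standard deviation at most $\lambda_{ab}^{1/2}$.
\end{itemize}
The $k-1$ counts given by the tree are integer coordinates for $X$, and the frequencies dual to them are exactly the differences $\xi_a-\xi_b$ along its edges. So the two widths cancel in each coordinate.

We therefore estimate only scalar variances, and only to within constant factors. A spanning tree replaces the spectral covariance estimate, the eigendecomposition, the rounding to a lattice and the comparison of ellipsoids in~\cite{DKS}. Our hypothesis already lives on a box, so the sampler needs neither a Smith normal form nor a change of fundamental domain.

\paragraph{Anonymous Games.} We record moments of degree at most two exactly, so that the PMDs being compared share one tree and one box. A single rule, rounding down, then handles the higher moments of both the small and the medium summands of~\cite{DKS}.

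\paragraph{Central Limit Theorem.} Moving one trial from outcome $b$ to outcome $a$ gives an integration by parts formula with error at most $3$. We sum it over pairs in Stein's equation, and use the tree to return to the integer points.

\subsection{Related and Prior Work}

Daskalakis, Kamath and Tzamos~\cite{DKT} learned PMDs in time quasi-polynomial in $1/\eps$. Independently of~\cite{DKS}, Daskalakis, De, Kamath and Tzamos~\cite{DDKT} gave a learner with running time $(k/\eps)^{O(k^2)}$ and an approximation scheme for anonymous games. They also derived a size-free CLT from~\cite{DKT} and the CLT of Valiant and Valiant~\cite{VV}.

Several ingredients of our learner are borrowed. Estimating a sparse transform comes from~\cite{DKS,DKSb}, and sampling by bisection on geometric sums comes from~\cite{DKS}. The analysis by Parseval's identity, which accounts for our smaller exponents, is also known~\cite{DKSb,CDS}. That the covariance of a PMD is a graph Laplacian was observed in~\cite{DDKT}. Our tree is an approximate version of the cut tree of Gomory and Hu~\cite{GH}, and comparing a Laplacian with a maximum spanning tree goes back to Vaidya (see~\cite{BGH}). Our contribution is the use of such a tree as a coordinate system for a PMD and its transform together.

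Section~\ref{sec:nash} keeps the outline of~\cite{DKS}: grouping by most likely outcome, setting aside exceptional summands, expanding the logarithm of the transform, and a dynamic program in the manner of~\cite{DP}. Section~\ref{sec:clt} takes a different route from~\cite{DKS}. Stein's method was used for discrete normal approximation in~\cite{VV,Fang,BLX}. Lemma~\ref{lem:swap} adapts the one- and two-step exchange identities of R\"ollin and Ross~\cite[Section~3]{RR}, and we convert derivatives to differences by the standard device of box splines~\cite{BHR}.

\subsection{Organization}

Section~\ref{sec:prelim} introduces tree coordinates. Sections~\ref{sec:learn}, \ref{sec:nash} and~\ref{sec:clt} prove Theorems~\ref{thm:learn}, \ref{thm:nash} and~\ref{thm:clt}, respectively.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} Put $d=k-1$, $\delta_{ab}=e_a-e_b$, and $x(S)=\sum_{a\in S}x_a$ for $x\in\R^k$. Let $\chi(\theta)=\exp(2\pi\mathrm{i}\theta)$, so that $|\chi(\theta)-1|\ge4|\theta|$ for $|\theta|\le1/2$. The Fourier transform of $X\sim P$ is $\widehat P(\xi)=\E\chi(\xi\cdot X)$.

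\paragraph{Samplers.} For distributions, $\dtv(P,Q)=\frac12\|P-Q\|_1=\sum_x(Q(x)-P(x))_+$. An \emph{$\eps$-sampler} for $P$ turns $O(k\log(n+1)+\log(1/\eps))$ uniform bits into a point whose law is within $\eps$ of $P$. As in~\cite{DKS}, the learner specifies it by giving the parameters of a fixed efficient procedure.

\paragraph{The Graph of a PMD.} Give each pair of distinct outcomes the weight $w_{ab}=\sum_ip_{ia}p_{ib}$. A variance is half the mean squared difference of two independent copies. Applying this to each $X_i$ gives
\begin{equation}\label{eq:cov}
\Sigma=\sum_{a<b}w_{ab}\delta_{ab}\delta_{ab}^T,\qquad
v(S):=\Var X(S)=\sum_{a\in S,\,b\notin S}w_{ab}.
\end{equation}
Applying it to each $\chi(\xi\cdot X_i)$, and writing $\Delta_{ab}=|\chi(\xi_a)-\chi(\xi_b)|$, gives
\begin{equation}\label{eq:ft}
|\widehat P(\xi)|^2=\prod_i\Big(1-\sum_{a<b}p_{ia}p_{ib}\Delta_{ab}^2\Big)
\le\exp\Big(-\sum_{a<b}w_{ab}\Delta_{ab}^2\Big).
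\end{equation}
Define $\lambda_{ab}=\min\{v(S):a\in S,\ b\notin S\}$. By~\eqref{eq:cov}, $w_{ab}\le\lambda_{ab}$.

\paragraph{Tree Coordinates.} Take a spanning tree on $[k]$ with edges $a_jb_j$, $j\in[d]$. Put $\delta_j=\delta_{a_jb_j}$, and let $S_j$ be the component of $a_j$ when edge $j$ is deleted. No other tree edge crosses this cut, so $\delta_l(S_j)$ is $1$ for $l=j$ and $0$ otherwise. Hence the $\delta_j$ form a basis of $\one^\perp$, and $x=\sum_jx(S_j)\delta_j$ for every $x\in\one^\perp$. It follows that
\[
x\longmapsto(x(S_1),\dots,x(S_d))
\]
is a bijection from $\{x\in\Z^k:x([k])=n\}$ to $\Z^d$. It is inverted by applying the last formula to $x-ne_k$. We call the image $Y$ of $X$ its \emph{tree coordinates}. For $\theta\in\R^d$,
\begin{equation}\label{eq:dual}
\E\chi(\theta\cdot Y)=\widehat P(\xi),\quad\text{where }\xi=\sum_l\theta_l\one_{S_l}
\text{ satisfies }\xi_{a_j}-\xi_{b_j}=\theta_j .
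\end{equation}
If the tree has maximum total weight for some weighting of the pairs, then no pair separated by $S_j$ outweighs edge $j$. Otherwise we could exchange the two.

\section{Efficiently Learning PMDs}\label{sec:learn}

We first compute a real function $H$ close to $P$ in $\ell_1$, and then sample from it.

\subsection{Main Learning Algorithm}

\noindent\fbox{\parbox{0.97\linewidth}{
\textbf{Algorithm} \texttt{Tree-Learn}
\begin{enumerate}
\item Draw $160\cdot2^k$ pairs of samples $(X,X')$. For each $S\subseteq[k]$, let $\tilde v(S)$ be the average of $\frac12(X(S)-X'(S))^2$. Set $u_{ab}=2L+2\min\{\tilde v(S):a\in S,\ b\notin S\}$.
\item Find a maximum spanning tree for the weights $u_{ab}$, and write $u_j=u_{a_jb_j}$. From now on, express $P$ and its samples in the coordinates of this tree.
\item Set $r_j=\min\{n,\lceil5k\sqrt{u_jL}\,\rceil\}$, $M_j=2r_j+1$, $\chi_t(y)=\chi(\sum_jt_jy_j/M_j)$, and
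\[
I=\prod_{j=1}^d\{-r_j,\dots,r_j\},\qquad T=\{t\in I:\|t\|_\infty\le300k^2L\}.
\]
\item Draw $y^0,\dots,y^m$, where $m=\lceil10^4|T|/\eps^2\rceil$. Output the tree, the box $B=y^0+I$, and the numbers $h_t=\frac1m\sum_{\ell=1}^m\chi_t(y^\ell)$ for $t\in T$.
\end{enumerate}
The output represents $H=|B|^{-1}\sum_{t\in T}h_t\overline{\chi_t}$ on $B$, extended by zero.
}}

\paragraph{Overview of Analysis.} Step~1 estimates the minimum cuts (Lemma~\ref{lem:est}), and a large minimum cut forces Fourier decay (Lemma~\ref{lem:cut}). Together with the choice of tree, these show that little is lost outside $B$ and $T$ (Proposition~\ref{prop:sparse}). Parseval's identity then bounds the error.

\paragraph{Detailed Analysis.} We begin with Step~1.

\begin{lemma}\label{lem:est}
With probability at least $19/20$,
\begin{equation}\label{eq:u}
L+\lambda_{ab}\le u_{ab}\le3(L+\lambda_{ab})\qquad\text{for all }a\ne b.
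\end{equation}
\end{lemma}

\begin{proof}
Fix $S$ and put $v=v(S)$. The variable $D=X(S)-X'(S)$ is a sum of independent symmetric variables in $\{0,\pm1\}$, so $\E D^2=2v$ and $\E D^4\le2v+3(2v)^2$. Thus $D^2/2$ has mean $v$ and variance at most $2(v+L)^2$. By Chebyshev's inequality, $|\tilde v(S)-v|>(v+L)/2$ with probability at most $2^{-k}/20$. Take a union bound over $S$.
\end{proof}

\begin{lemma}\label{lem:cut}
For all $\xi$ and all $a\ne b$, we have $|\widehat P(\xi)|\le\exp(-\lambda_{ab}\Delta_{ab}^2/(2k))$.
\end{lemma}

\begin{proof}
Let $0=z_0<\dots<z_q=\Delta_{ab}$, with $q<k$, be the values of $f(c)=\min\{\Delta_{ac},\Delta_{ab}\}$ on $[k]$. Each set $A_l=\{c:f(c)<z_l\}$, $l\in[q]$, contains $a$ but not $b$. By the triangle inequality, $\Delta_{cc'}\ge|f(c)-f(c')|$. The right side is the sum of the gaps $z_l-z_{l-1}$ for which $A_l$ separates $c$ from $c'$, so its square is at least the sum of their squares. By~\eqref{eq:cov} and Cauchy--Schwarz,
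\[
\sum_{c<c'}w_{cc'}\Delta_{cc'}^2\ge\sum_{l=1}^qv(A_l)(z_l-z_{l-1})^2\ge\lambda_{ab}\Delta_{ab}^2/k .
\]
Now apply~\eqref{eq:ft}.
\end{proof}

\begin{proposition}[Sparsity]\label{prop:sparse}
Run Steps~2 and~3 with any weights satisfying~\eqref{eq:u}. Let $Y$ be the tree coordinates of $X$, and put $c_t=\E\chi_t(Y)$.
\begin{enumerate}
\item[(i)] If $Y'$ comes from an independent $(n,k)$-PMD with the same mean and covariance, then $\Pr[Y-Y'\notin I]\le\eps/1000$.
\item[(ii)] $\sum_{t\in I\setminus T}|c_t|\le\eps/1000$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Every pair separated by $S_j$ has $w_{ab}\le\lambda_{ab}\le u_{ab}\le u_j$, so $v(S_j)\le k^2u_j/4$. Thus $Y_j-Y'_j$ is a sum of $2n$ independent centered variables in $[-1,1]$, of total variance at most $k^2u_j/2$. If $r_j=n$, then $|Y_j-Y_j'|\le r_j$ always. Otherwise $r_j\ge5k\sqrt{u_jL}\ge10L$, and Bernstein's inequality gives
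\[
\Pr[|Y_j-Y_j'|>r_j]\le2\exp\Big(-\frac{r_j^2}{k^2u_j+2r_j/3}\Big)\le2e^{-9L}\le\frac{\eps}{1000k}.
\]
Sum over $j$.

(ii) Let $t\in I\setminus T$ and choose $j$ with $|t_j|=\|t\|_\infty=s$. Write $s=xk^2L$, where $x>300$, and $\lambda=\lambda_{a_jb_j}$. If $\lambda<L$, then~\eqref{eq:u} gives $r_j\le13kL<s$, which is impossible. Hence $u_j\le6\lambda$, and $M_j^2\le(11k)^2u_jL\le800k^2L\lambda$. By~\eqref{eq:dual} and Lemma~\ref{lem:cut},
\[
|c_t|\le\exp\Big(-\frac{8\lambda s^2}{kM_j^2}\Big)\le\exp(-x^2kL/100).
\]
The number of $t$ with $\|t\|_\infty=s$ is at most $(3s)^{k-1}\le s^{-2}e^{2xkL}$, because $\ln(3s)\le\ln(3x)+3L\le xL$. Together they contribute at most $s^{-2}e^{-300kL}$. Sum over $s$.
\end{proof}

For any translate $B$ of $I$, let $P_B$ be the law of the point of $B$ congruent to $Y$ modulo $(M_1,\dots,M_d)$. The $\chi_t$, $t\in I$, are the characters of $\prod_j\Z/M_j\Z$, so
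\begin{equation}\label{eq:wrap}
P_B=\frac1{|B|}\sum_{t\in I}c_t\overline{\chi_t}\ \text{ on }B,\qquad\|P_B-P\|_1\le2\Pr[Y\notin B].
\end{equation}

\begin{lemma}\label{lem:l1}
With probability at least $9/10$, we have $\|H-P\|_1\le\eps/3$.
\end{lemma}

\begin{proof}
Fix an outcome of Step~1 satisfying~\eqref{eq:u}. By Cauchy--Schwarz and Parseval's identity,
\[
\|H-P_B\|_1^2\le|B|\,\|H-P_B\|_2^2=\sum_{t\in T}|h_t-c_t|^2+\sum_{t\in I\setminus T}|c_t|^2 .
\]
Since $\E|h_t-c_t|^2\le1/m$, Proposition~\ref{prop:sparse}(ii) gives $\E\|H-P_B\|_1\le\eps/100+\eps/1000$. Part~(i), with $Y'=y^0$, gives $\E\|P_B-P\|_1\le\eps/500$. So $\E\|H-P\|_1\le\eps/60$. Markov's inequality and Lemma~\ref{lem:est} finish the proof.
\end{proof}

\subsection{A Sampler for the Hypothesis}

The function $H$ is real and sums to $1$, because $h_{-t}=\overline{h_t}$ and $h_0=1$. Its defining formula already evaluates it at any point. It may take negative values, but bisection tolerates this.

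\begin{lemma}\label{lem:sampler}
If $\|H-P\|_1\le\eps/2$, then the output of \texttt{Tree-Learn} specifies an $\eps$-sampler for $P$ that uses $O(k^3|T|\log(n+1))$ arithmetic operations per sample.
\end{lemma}

\begin{proof}
List $B$ lexicographically as $z^1,\dots,z^J$, where $J\le(2n+1)^d$, and put $F(\ell)=\sum_{i\le\ell}H(z^i)$. An initial segment is a disjoint union of at most $d$ boxes, and the sum of $\overline{\chi_t}$ over a box is a product of $d$ geometric sums. So $F(\ell)$ costs $O(k^2|T|)$ operations.

Let $b=\lceil\log_2(4J/\eps)\rceil$. On demand, compute deterministically a multiple $\tilde F(\ell)$ of $2^{-b}$ within $2^{-b}$ of $F(\ell)$, taking $\tilde F(0)=0$ and $\tilde F(J)=1$. A precision of $O(b)$ bits suffices, since each nontrivial geometric sum has a denominator of modulus at least $4/M_j$.

Use $b$ random bits to choose a uniform multiple $\omega$ of $2^{-b}$ in $[0,1)$. Starting from $(\ell,\ell')=(0,J)$, bisect while keeping $\tilde F(\ell)\le\omega<\tilde F(\ell')$. This does not require monotonicity. When $\ell'=\ell+1$, output $z^{\ell'}$. The output law $Q$ satisfies
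\[
Q(z^\ell)\le(\tilde F(\ell)-\tilde F(\ell-1))_+\le H(z^\ell)_++2^{1-b}.
\]
Hence $\dtv(P,Q)=\sum(Q-P)_+\le\|H-P\|_1+2^{1-b}J\le\eps$. Finally, undo the tree coordinates and replace any point with a negative entry by $ne_k$. This cannot increase the distance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:learn}]
The sample bound follows from $|T|=O(k^2L)^{k-1}$. Compute each $h_t$ to within $\eps/(6|T|)$, keeping $h_0=1$ and $h_{-t}=\overline{h_t}$. This moves $H$ by at most $\eps/6$ in $\ell_1$, so Lemmas~\ref{lem:l1} and~\ref{lem:sampler} give correctness.

Steps~1--3 take $O(k4^k+k\log(n+1))$ operations, and Step~4 takes $O(km|T|)$, counting evaluations of $\chi$. All numbers fit in $O(kL)$ words, and $\chi$ is needed to $O(kL)$ bits. With schoolbook arithmetic and Taylor series, each operation takes time $O(k^3L^3)$. The time bound follows.
\end{proof}

\section{Nash Equilibria in Anonymous Games}\label{sec:nash}

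In an anonymous game, each player's payoff is a function of her own strategy and the vector counting the strategies of the others. Under mixed strategies this vector is an $(n-1,k)$-PMD. Call a mixed strategy a \emph{$\beta$-response} to such a distribution if every strategy in its support has expected payoff within $\beta$ of the best. A well-supported $\beta$-Nash equilibrium is a profile of $\beta$-responses. Moving the distribution by $\eps$ in total variation turns a $\beta$-response into a $(\beta+2\eps)$-response.

In this section $n\ge2$, $k\ge3$ and $\eta=e^{-8kL}$.

\subsection{Equal Sketches Imply Closeness in Variation Distance}

\begin{lemma}\label{lem:uniform}
If two $(n,k)$-PMDs $P,Q$ have the same mean and covariance, and $|\widehat P-\widehat Q|\le\eta$ everywhere, then $\dtv(P,Q)\le\eps$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:sparse} to both, with the common weights $u_{ab}=L+\lambda_{ab}$. By~(i), some translate $B$ of $I$ has $P(B^c)+Q(B^c)\le\eps/500$. By~(ii) and~\eqref{eq:wrap}, $\|P_B-Q_B\|_1\le|T|\eta+\eps/500$. Since $|T|\le e^{7kL}$, we get $\|P-Q\|_1\le\eps$.
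\end{proof}

Let $\Gamma$ be the set of mixed strategies whose entries are multiples of $1/N$, where $N=\lceil kn/\eps\rceil$. The \emph{leader} of $p\in\Gamma$ is its first most likely outcome. For a list $(p_i)$ and $a\ne c$, let $s_{ca}$ be the sum of $p_{ia}$ over the entries with leader $c$.

A \emph{scale} is an array $g=(g_{ca})_{c\ne a}$ of powers of two in $[1,2n]$. A list \emph{fits} $g$ if $s_{ca}\le g_{ca}^2\le8(1+s_{ca})$ for all $c\ne a$. A list of length $n$ fits the scale with $1+s_{ca}\le g_{ca}^2<4(1+s_{ca})$. It still fits that scale after any one entry is deleted, since $s_{ca}$ drops by at most $1/2$.

Fix a scale $g$ and a large universal integer $C$, and set
\[
W=Ck\sqrt L,\qquad\tau=\frac1{2WL^{1/4}},\qquad K=\Big\lceil\frac{CkL}{\ln L}\Big\rceil,\qquad\gamma=2^{-C^2k^2L}.
\]
For $p$ with leader $c$, put $q=(p_a/g_{ca})_{a\ne c}$ and $\rho=\|q\|_1$. Call $p$ \emph{heavy} if $\rho>\tau$, and \emph{light} otherwise. This label and the leader form the \emph{type} of $p$. The \emph{sketch} $D_g(p)$ is a vector with one block for each type. Only the block of the type of $p$ is nonzero, and it contains:
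\begin{itemize}
\item the monomials $p^\alpha$ with $0\le|\alpha|\le2$, exactly;
\item for light $p$, the monomials $q^\alpha$ with $3\le|\alpha|\le K$, rounded down to multiples of $\gamma$;
\item for heavy $p$, the indicator vector of its cell in a grid of mesh $\gamma$ on $[0,1]^k$.
\end{itemize}
The sketch of a list is the sum of the sketches of its entries. It determines the mean, the covariance, the numbers $s_{ca}$, and the number of entries of each type. Whenever all $s_{ca}\le g_{ca}^2$, Cauchy--Schwarz gives
\begin{equation}\label{eq:rho}
\sum_i\rho_i^2\le k\sum_{c\ne a}s_{ca}/g_{ca}^2\le k^3 ,
\end{equation}
so at most $k^3/\tau^2=O(k^5L^{3/2})$ entries are heavy.

\begin{lemma}\label{lem:sketch}
If two lists fit $g$ and have the same sketch, their PMDs $P,Q$ satisfy $\dtv(P,Q)\le\eps$.
\end{lemma}

\begin{proof}
We check the Fourier hypothesis of Lemma~\ref{lem:uniform}. Fix $\xi$ and put $z_{ca}=\chi(\xi_a-\xi_c)-1$.

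Suppose first that $g_{ca}|z_{ca}|>W$ for some $c\ne a$. Then $s_{ca}|z_{ca}|^2\ge W^2/8-4$. Since $w_{ca}\ge s_{ca}/k$, both transforms have modulus at most $\eta/2$ by~\eqref{eq:ft}.

Otherwise, an entry with leader $c$ has transform $\chi(\xi_c)(1+x)$, where $x=\sum_{a\ne c}q_ag_{ca}z_{ca}$ and $|x|\le W\rho$. The heavy entries of the two lists can be matched cell by cell, so the products of their transforms differ by at most $k^4\gamma/\tau^2$.

For the light entries, the products of the factors $\chi(\xi_c)$ agree, and $|x_i|\le L^{-1/4}/2$. Summing over light entries only, we compare
\[
\sum_i\log(1+x_i)=\sum_{\ell\ge1}\frac{(-1)^{\ell-1}}{\ell}\sum_ix_i^\ell
\]
for the two lists. The inner sum is a linear combination of the degree-$\ell$ moments $\sum_iq_i^\alpha$ of the light types. Its coefficients have total modulus at most $k(kW)^\ell$.
\begin{itemize}
\item The terms with $\ell\le2$ agree exactly.
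\item For $3\le\ell\le K$, rounding $q_i^\alpha$ loses at most $\min\{\gamma,\rho_i^3\}\le\gamma^{1/3}\rho_i^2$. By~\eqref{eq:rho}, these terms differ by at most $Kk^4(kW)^K\gamma^{1/3}$ in total.
\item In either list, the terms with $\ell>K$ total at most $2\sum_i|x_i|^{K+1}\le2k^3W^2L^{-(K-1)/4}$.
\end{itemize}
As $K\ln(kW)=O(k^2L\,C\ln C)$, the heavy error, the rounding error and the two tails are each at most $\eta/4$ for large $C$. Both sums of logarithms lie in the closed left half-plane, where $\exp$ is $1$-Lipschitz. Hence $|\widehat P(\xi)-\widehat Q(\xi)|\le\eta$.
\end{proof}

\subsection{The Approximation Scheme}

\begin{proof}[Proof of Theorem~\ref{thm:nash}]
We first count the sketches of lists of length at most $n$ with all $s_{ca}\le g_{ca}^2$. There are $O(k^3)$ exact coordinates, each with at most $nN^2+1$ values. There are at most $k\binom{K+d}{d}=O(L/\ln L)^d$ rounded coordinates, each with at most $k^3/\gamma+1$ values by~\eqref{eq:rho}. The heavy entries form a multiset of $O(k^5L^{3/2})$ cells out of $e^{O(k^3L)}$. Now $d\ge2$, $L=O(k\ln(1/\eps))$, and any fixed power of $k$ is $O(1)^d$. So the count is at most
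\[
\mathcal N=(kn)^{O(k^3)}(1/\eps)^{O(L/\ln L)^d}.
\]

Given $\Gamma_1,\dots,\Gamma_\ell\subseteq\Gamma$ with $\ell\le n$, a dynamic program finds every sketch of a list in $\prod_i\Gamma_i$ that fits $g$, together with one representative list. It appends one entry at a time, keeps one list per sketch, and discards lists with some $s_{ca}>g_{ca}^2$. At the end it keeps those that fit. This takes time $\mathcal N^{O(1)}$.

For each of the $O(\log n)^{k^2}$ scales, run the program on $\Gamma^{n-1}$ and on $\Gamma^n$. For each sketch $D$ from the second run, let $\Gamma_i$ consist of those $p\in\Gamma$ for which $D-D_g(p)$ was found in the first run and $p$ is a $4\eps$-response of player $i$ to its representative. The expected payoffs are computed by convolution in $n^{O(k)}$ operations. Run the program on $\prod_i\Gamma_i$. If it finds $D$, output the representative.

In any output, the opponents of player $i$ have sketch $D-D_g(p_i)$. By Lemma~\ref{lem:sketch}, $p_i$ is a $6\eps$-response to them.

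To see that there is an output, round an exact Nash equilibrium into $\Gamma^n$ without enlarging any support. Each strategy moves by at most $\eps/n$, so the rounded profile consists of $2\eps$-responses. Choose a scale fitted by this profile and by all its sublists of length $n-1$, and let $D$ be its sketch. By Lemma~\ref{lem:sketch}, the profile lies in $\prod_i\Gamma_i$, so $D$ is found. Replacing $\eps$ by $\eps/6$ completes the proof.
\end{proof}

\section{A Size-Free Central Limit Theorem}\label{sec:clt}

We add bounded noise to $X$, compare the result with $Z\sim N(\mu,\Sigma)$, and then remove the noise. We may assume $\sigma\ge1$. For $x\in\one^\perp$, write $|x|=(x^T\Sigma^{-1}x)^{1/2}$. Then $|\delta_{ab}|\le\kappa:=\sqrt{2/\sigma}$.

Define $N_{ab}=\sum_ip_{ib}\one[X_i=e_a]$. Directly from the definition,
\begin{equation}\label{eq:N}
\E N_{ab}=w_{ab},\qquad\Var N_{ab}\le w_{ab},\qquad\sum_{a<b}(N_{ab}-N_{ba})\delta_{ab}=X-\mu .
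\end{equation}

\begin{lemma}\label{lem:swap}
Fix $a\ne b$ and a function $f$ with $\|f\|_\infty\le1$. Put $f_s=f(X+s\delta_{ab})$. Then
\begin{enumerate}
\item[(i)] $w_{ab}|\E[f_1-f_0]|\le2\sqrt{w_{ab}}$;
\item[(ii)] $\big|w_{ab}\E[f_1-f_0]-\E[(N_{ab}-N_{ba})f_s]\big|\le3$ for $s=0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=w_{ab}$, which we may assume positive. Let $A_i=p_{ib}\one[X_i=e_a]$ and $B_i=p_{ia}\one[X_i=e_b]$, with sums $A=N_{ab}$ and $B=N_{ba}$. If $R$ depends only on the summands other than $X_i$, then
\[
\E[RA_if_0]=p_{ia}p_{ib}\,\E[Rf(X-X_i+e_a)]=\E[RB_if_1].
\]
Take $R=1$, then $R=B-B_i$, and sum over $i$. Since $A_iB_i=0$,
\[
\E[Af_0]=\E[Bf_1],\qquad\E[ABf_0]=\E\Big[\Big(B^2-\sum_iB_i^2\Big)f_1\Big].
\]
Put $\bar A=A-w$ and $\bar B=B-w$. The first identity says that $w\E[f_1-f_0]=\E[\bar Af_0-\bar Bf_1]$. This gives~(i), and shows that the error in~(ii) for $s=0$ is $\E[\bar B(f_0-f_1)]$. Subtracting $w$ times the first identity from the second gives
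\[
w\,\E[\bar B(f_0-f_1)]=\E[\bar B^2f_1]-\E[\bar A\bar Bf_0]-\E\Big[f_1\sum_iB_i^2\Big].
\]
By~\eqref{eq:N}, each term on the right has modulus at most $w$. For $s=1$, exchange $a$ and $b$ and use the function $f(\cdot+\delta_{ab})$.
\end{proof}

Now take a maximum spanning tree for the weights $w_{ab}$. Define
\[
U_0=\sum_{j=1}^d\omega_j\delta_j,\qquad U=\sum_{a<b}\zeta_{ab}\delta_{ab},\qquad\widetilde X=X+U_0+U,
\]
where the $\omega_j$ are uniform on $[-1/2,1/2]$, the $\zeta_{ab}$ have density $(1-|t|)_+$, and all are independent of each other and of $X$.

We use the standard solution of Stein's equation~\cite{Bar,Got}. Write $\partial_y$ for the derivative in direction $y$. For smooth, compactly supported $h$ on $\mu+\one^\perp$, the function
\[
\Phi(x)=-\int_0^\infty\Big(\E h\big(\mu+e^{-t}(x-\mu)+\sqrt{1-e^{-2t}}\,(Z-\mu)\big)-\E h(Z)\Big)dt
\]
is $C^2$ and satisfies
\begin{equation}\label{eq:stein}
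\operatorname{tr}(\Sigma\nabla^2\Phi(x))-\partial_{x-\mu}\Phi(x)=h(x)-\E h(Z),\qquad
\|\partial_y\Phi\|_\infty\le2|y|\,\|h\|_\infty .
\end{equation}
The bound follows from Gaussian integration by parts and $\int_0^\infty e^{-t}(1-e^{-2t})^{-1/2}dt=\pi/2$.

\begin{lemma}\label{lem:smooth}
$\dtv(\widetilde X,Z)=O(k^2\kappa)$.
\end{lemma}

\begin{proof}
Fix $a<b$, and put $\delta=\delta_{ab}$ and $\zeta=\zeta_{ab}$. For a bounded $C^1$ function $F$,
\begin{align*}
\E\,\partial_\delta F(x+\zeta\delta)&=\int_0^1\big[F(x+t\delta)-F(x+(t-1)\delta)\big]dt,\\
\E F(x+\zeta\delta)&=\int_0^1\big[(1-t)F(x+t\delta)+tF(x+(t-1)\delta)\big]dt .
\end{align*}
Condition on the remaining noise $U'=U_0+U-\zeta\delta$. Apply Lemma~\ref{lem:swap}(ii) to $F(\cdot+U'+(t-1)\delta)$, with weights $t$ and $1-t$ on the cases $s=0$ and $s=1$. Integrating gives
\[
\big|\E\big[w_{ab}\,\partial_\delta F(\widetilde X)-(N_{ab}-N_{ba})F(\widetilde X)\big]\big|\le3\|F\|_\infty .
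\]
Let $\|h\|_\infty\le1$. By~\eqref{eq:cov}, \eqref{eq:N} and~\eqref{eq:stein},
\[
\E h(\widetilde X)-\E h(Z)=\sum_{a<b}\E\big[w_{ab}\,\partial_{\delta_{ab}}^2\Phi(\widetilde X)-(N_{ab}-N_{ba})\,\partial_{\delta_{ab}}\Phi(\widetilde X)\big]-\E\,\partial_{U_0+U}\Phi(\widetilde X).
\]
Taking $F=\partial_{\delta_{ab}}\Phi$ bounds each summand by $6\kappa$ in modulus. The last term has modulus at most $2\E|U_0+U|\le k^2\kappa$. Take the supremum over $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
The cells $x+\sum_j[-\frac12,\frac12)\delta_j$, centered at the integer points of $\mu+\one^\perp$, tile that hyperplane. Normalize their volume to $1$. Then $\dtv(X,G)=\dtv(X+U_0,G+U_0)$. By Lemma~\ref{lem:smooth}, it remains to compare $X+U_0$ with $\widetilde X$, and $G+U_0$ with $Z$.

The eigenvalue hypothesis and the choice of tree give
\[
\sigma|S_j|(k-|S_j|)/k\le v(S_j)\le|S_j|(k-|S_j|)\,w_{a_jb_j}.
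\]
So $w_{a_jb_j}\ge\sigma/k$, and $\dtv(X,X+\delta_j)\le\sqrt{k/\sigma}$ by Lemma~\ref{lem:swap}(i). Translating $X+U_0$ by $s\delta_j$ therefore moves its law by at most $|s|\sqrt{k/\sigma}$. For $|s|\le1$ this holds because its density is constant on cells, and the triangle inequality extends it to all $s$. Now $U=\sum_jU(S_j)\delta_j$, and $U(S_j)$ is a sum of at most $k^2/4$ independent centered variables in $[-1,1]$. Hence $U(S_j)$ has mean absolute value at most $k$, and
\[
\dtv(X+U_0,\widetilde X)\le k^2\sqrt{k/\sigma}.
\]

Let $\phi$ be the density of $Z$, and put $\beta=k\kappa$, so that $|U_0|\le\beta$. By Jensen's inequality, the cell of $x$ has Gaussian mass $\E\phi(x+U_0)\ge e^{-\beta^2/2}\phi(x)$. Thus $\nu=\sum_x\phi(x)\le e^{\beta^2/2}$. On that cell $G+U_0$ has density $\psi(z)=\phi(x)/\nu$, so $\ln(\phi(z)/\psi(z))\le\beta^2+\beta|z-\mu|$. Using $1-e^{-s}\le s$,
\[
\dtv(Z,G+U_0)=\E\big(1-\psi(Z)/\phi(Z)\big)_+\le\beta^2+\beta\sqrt k .
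\]
The three errors sum to $O(k^{5/2}/\sqrt\sigma)$.
\end{proof}

\section{Conclusions and Open Problems}

Up to factors polynomial in $k$ and $L$, a weighted spanning tree describes where a PMD and its transform are concentrated, and this is all the learner needs. Two questions remain natural.
\begin{itemize}
\item Can the number of samples be made polynomial in both $k$ and $1/\eps$?
\item What is the right power of $k$ in Theorem~\ref{thm:clt}? Only the removal of the noise costs more than $k^2$ in our proof.
\end{itemize}
For anonymous games, recent conditional lower bounds~\cite{Cheng,Liu} indicate that a running time polynomial in $1/\eps$ should not be expected.

\end{document}
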